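\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb}
\usepackage{theorem}

\def\oM{{\overline{\cal M}}}
\def\cB{{\cal B}}
\def\cF{{\cal F}}
\def\cN{{\cal N}}
\def\C{{\mathbb C}}
\def\fm{{\mathfrak m}}
\def\CH{{\rm CH}}
\def\Tor{{\rm Tor}}
\def\Sym{{\rm Sym}}
\def\codim{\mathop{\rm codim}}
\def\qed{{\hfill $\diamondsuit$}}
\def\gen#1#2{{\left< \, #1 \; | \; #2 \, \right>}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
{\theorembodyfont{\rmfamily}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
}

\title{Witten's top Chern class and collisions of marked points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Witten's top Chern class is known to be determined, in cohomology, by its
degree, its genus~0 part, and the axioms of a cohomological field theory
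with unit. These axioms tie all genera together.

We show that every genus can be treated alone and that almost all the
factorization rules are superfluous. Up to a scalar, Witten's class in
genus~$g$ is the only collection of classes of at most its degree that
behaves correctly when a point with label~0 is forgotten and when two or
three marked points collide. This also holds in the Chow ring.

Neither the degree bound nor any of the three rules can be omitted. The
analogous statement for a weighted homogeneous singularity is true exactly
when the singularity is simple.
\end{abstract}

\section{Introduction}

\subsection{Aims and results}

Witten's $r$-spin conjecture concerns the intersection numbers of the
$\psi$-classes with certain classes $c_W(a_1, \dots, a_n)$ on the moduli
spaces of stable curves. All constructions of $c_W$ are difficult, whereas
its restrictions to the boundary are given by simple factorization rules.
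It is therefore natural to ask how much these rules determine.

Shadrin and Zvonkine~\cite[Theorem~1]{SZ} proved that the factorization
rules and the genus~0 numbers without $\psi$-classes determine all the
numbers in the conjecture. The conjecture itself was then proved by Faber,
Shadrin, and Zvonkine~\cite{FSZ}. Pandharipande, Pixton, and
Zvonkine~\cite[Theorem~3]{PPZ} passed from numbers to cohomology classes:
$c_W$ is the only cohomological field theory (CohFT) with unit having the
right degree and the right genus~0 part.

The last result rests on Teleman's classification~\cite{Teleman}. To
determine the class in a given genus one uses curves of much larger genus,
as well as separating and nonseparating degenerations. The argument is
topological and does not apply in the Chow ring, see~\cite{PPZ,Pan}. For
theories without the nonseparating rule, Borot, Ragni, and
Rossi~\cite{BRR} have proved a reconstruction theorem on the locus of
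curves of compact type.

Here we keep only one genus and discard both the nonseparating rule and
all the rules that split the genus. Of the remaining rules we keep only
those in which two or three marked points come together.

\begin{theorem} \label{Thm:Witten}
Fix $r \geq 3$ and $g \geq 0$. Let $X(a_1, \dots, a_n)$ be classes on the
spaces $\oM_{g,n}$, in cohomology or in the Chow ring, equivariant under
renumbering of the points and with no components of degree greater than
that of $c_W(a_1, \dots, a_n)$. Suppose that they obey the same rules as
Witten's class (i)~when a point with label~$0$ is forgotten, (ii)~when two
points collide, and (iii)~when three points with labels $1,1,r-2$ collide.
Then $X$ is a constant multiple of~$c_W$.
\end{theorem}

The three rules are written out below. They contain a single nontrivial
genus~0 number, namely~$1/r$. The conclusion holds on the whole of
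$\oM_{g,n}$. We obtain Theorem~\ref{Thm:Witten} as a case of
Theorem~\ref{Thm:ADE}, which settles the same question for weighted
homogeneous singularities.

The proof uses neither Teleman's theorem nor the stable cohomology of
moduli spaces. We let the marked points coincide and turn the rules into
relations between cycles on the configuration spaces of a fixed stable
curve. In the relevant range of dimensions at most one cycle survives these
relations, whatever the curve.

\subsection{Main definitions}
\label{Ssec:Def}

\subsubsection{Moduli spaces.}
We work over $\C$ and with complex coefficients. The symbol $A^d$ stands
either for $\CH^d$ throughout or for $H^{2d}$ throughout. We denote by
$\pi : \oM_{g,n+1} \to \oM_{g,n}$ the forgetful map. For a set $S$ of at
least two marked points,
$$
D_S \simeq \oM_{g,n-|S|+1} \times \oM_{0,|S|+1}
$$
is the divisor where the points of $S$ split off on a sphere. We write
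$\int_S$ for restriction to $D_S$ followed by push-forward to the first
factor.

\subsubsection{Witten's class and the three rules.}
The class $c_W(a_1, \dots, a_n)$ on $\oM_{g,n}$ depends on labels
$a_j \in \{0, \dots, r-2\}$ and has degree
\begin{equation} \label{Eq:degree}
\frac{(r-2)(g-1) + \sum a_j}{r}.
\end{equation}
It is constructed as an algebraic cycle in~\cite{PV,Chiodo} and is a CohFT
with unit~\cite{PV,Polishchuk}. We normalize it as in~\cite{SZ,PPZ}. In
genus~0, $c_W(a,b,c)$ equals~1 if $a+b+c=r-2$ and~0 otherwise, and the
integral of $c_W(1,1,r-2,r-2)$ is~$1/r$. Hence $X = c_W$ satisfies the
following rules whenever the spaces involved exist.

\medskip
\noindent
{\bf Rule 1.} $X(a_1, \dots, a_n, 0) = \pi^* X(a_1, \dots, a_n)$.

\medskip
\noindent
{\bf Rule 2.} $\int_{\{1,2\}} X(a,b, \dots) = X(a+b, \dots)$, which is read
as~0 if $a+b>r-2$.

\medskip
\noindent
{\bf Rule 3.} $\int_{\{1,2,3\}} X(1,1,r-2, \dots) = \frac1r \, X(0, \dots)$.

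\subsubsection{Singularities.}
Let $f(x_1, \dots, x_s)$ be a weighted homogeneous polynomial of weight~1
with an isolated critical point, where $x_i$ has rational weight
$0<q_i<1/2$. Put $f_i = \partial f/\partial x_i$ and
$V = \C[x]/(f_1, \dots, f_s)$. The weight of $u \in V$ is written~$|u|$.
The part of $V$ of highest weight is a line, of weight
$$
\delta = \sum (1-2q_i).
$$
We have $\delta<1$ if and only if $f$ is {\em simple}, that is, of type
$A$, $D$, or~$E$~\cite{Saito}.

Let $\Omega$ be a CohFT on $V$, with metric $\eta$ and unit~$1$, such that
$\Omega_{g,n}(u_1, \dots, u_n)$ has degree $\delta(g-1) + \sum |u_j|$. For
$k \geq 2$ define {\em brackets} $(u_1, \dots, u_k) \in V$ by
$$
\eta\bigl((u_1, \dots, u_k), u\bigr) =
\int_{\oM_{0,k+1}} \Omega_{0,k+1}(u_1, \dots, u_k, u).
$$
Such a bracket has weight $\sum |u_j| - k + 2$. By the WDVV equation, the
product
$$
u * v = \sum_{k \geq 0} \frac1{k!} (u, v, \underbrace{t, \dots, t}_k),
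\qquad t = \sum t_i x_i,
$$
is associative. It is homogeneous if $t_i$ is given weight $1-q_i$.

\begin{definition}
We say that $\Omega$ is {\em of type $f$} if $(u,v) = uv$ and if
$f_i(x_1, \dots, x_s)$, evaluated with the product~$*$, equals
$t_i \cdot 1$ for all~$i$.
\end{definition}

Witten's class is of type $x^r$, with the label $a$ standing for~$x^a$.
Indeed, $x * x^a = x^{a+1}$ for $a<r-2$, and $x * x^{r-2} = t_1/r$. For any
simple~$f$ the condition holds if the genus~0 part of $\Omega$ is Saito's
Frobenius manifold. The reason is that the $t_i$ have weights greater
than~$1/2$, so the flat coordinates are linear on the family
$\sum t_i x_i - f$. Such theories are constructed in~\cite{FJR,FFJMR}.

For a theory of type $f$ we consider equivariant multilinear maps
$X : V^{\otimes n} \to A^*(\oM_{g,n})$, and Rules~1--3 take the form
$$
X(\dots, 1) = \pi^* X(\dots), \qquad
{\textstyle \int_{\{1,2\}}} X(u,v,\dots) = X(uv, \dots),
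$$
$$
{\textstyle \int_{\{1,2,3\}}} X(x_i,x_j,u,\dots) = X((x_i,x_j,u), \dots)
\quad \mbox{if } \; q_i+q_j+|u| \geq 1 .
$$
For $f=x^r$ these are exactly the rules above.

\begin{theorem} \label{Thm:ADE}
Let $\Omega$ be of type $f$ and fix a genus~$g$. If $f$ is simple, then
every $X$ that satisfies Rules~1--3 and has no components of degree greater
than $\delta(g-1)+\sum |u_j|$ is a constant multiple of the genus~$g$ part
of~$\Omega$. If $f$ is not simple, this statement is false for every
$g \geq 1$.
\end{theorem}

\section{Preliminaries}

\subsection{Light points}

Our inductions need two generalizations. First, we introduce a parameter
$\varepsilon \in \{0,1\}$. The case $\varepsilon=1$ is the one described
above. For $\varepsilon=0$ we replace all brackets with more than two
arguments by~0. The WDVV equation still holds, and in both cases $f_i$
evaluates to $\varepsilon t_i$. Second, we add $m \geq 1$ {\em base points},
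with $2g-2+m>0$. They carry no labels and take no part in the rules.

\begin{definition}
A {\em system of level $\kappa$} is a collection of equivariant multilinear
maps $X : V^{\otimes n} \to A^*(\oM_{g,m+n})$, $n \geq 0$, satisfying
Rules~1--3, such that $X(u_1, \dots, u_n)$ has degree $\kappa+\sum |u_j|$.
It is {\em complete} if
$$
{\textstyle \int_{\{1, \dots, k\}}} X(u_1, \dots, u_k, \dots) =
X((u_1, \dots, u_k), \dots)
$$
for all $k \geq 2$ and all labels.
\end{definition}

Inserting $1$ at the base points makes $\Omega$ a complete system of level
$\delta(g-1)$, with $\varepsilon=1$.

Let $H_n$ be Hassett's space~\cite{Hassett} of genus~$g$ curves with $m$
base points of weight~1 and $n$ {\em light} points of very small weight.
Light points may coincide, but they avoid the nodes and the base points.
The stack $H_n$ is smooth and proper, $H_0 = \oM_{g,m}$, and
$H_{n+1} \to H_n$ is the universal curve. Let $\Delta_{jk}$ be the divisor
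where two light points coincide. The reduction map
$\rho : \oM_{g,m+n} \to H_n$ is an isomorphism outside the divisors $D_S$
with $S$ a set of light points, and
$\rho^* \Delta_{jk} = \sum_{S \ni j,k} D_S$. Light points were used in
Landau--Ginzburg theory by Zhou~\cite{Zhou}, who works with the virtual
class itself.

Let $X$ be a complete system and put $Y = \rho_* X$. Then $Y(\dots,1)$ is
the pull-back of $Y(\dots)$, since $\oM_{g,m+n+1}$ maps birationally onto
$\oM_{g,m+n} \times_{H_n} H_{n+1}$. Let $\iota_S$ be the embedding that
places the points of $S$ at the first light point. The projection formula
and the expression for $\rho^*\Delta_{12}$ give
\begin{equation} \label{Eq:collision}
Y(u,v,w_1, \dots, w_n)\big|_{\Delta_{12}} =
\sum_{S \subset \{1, \dots, n\}} \iota_{S*} \,
Y\bigl((u,v,w_S), w_{S^c}\bigr).
\end{equation}
More precisely, they give the push-forward of this equality from
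$\Delta_{12} \simeq H_{n+1}$ to $H_{n+2}$, and we then forget the second
point.

A light point with label $x_i$ will be said to have {\em color}~$i$.

\begin{lemma} \label{Lem:colors}
If $Y$ vanishes whenever all light points are colored, then $X=0$.
\end{lemma}

\paragraph{Proof.}
In~(\ref{Eq:collision}) the labels of the terms with $S \neq \emptyset$
have smaller total weight. By induction on the total weight we may thus
break any monomial label into variables. Labels equal to~1 are removed by
pull-back. So all the classes $Y$ vanish.

Now use induction on~$n$. Restrict $X(u_1, \dots, u_n)$ to $D_S$ and
integrate over a closed stratum of $\oM_{0,|S|+1}$. By completeness the
result is a value of $X$ with fewer points, hence zero. The space
$\oM_{0,|S|+1}$ satisfies the K\"unneth formula and Poincar\'e duality in
both theories, and its strata span its homology~\cite{Keel}. Therefore $X$
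restricts to zero on each~$D_S$. The correspondence
${\rm id} - \rho^*\rho_*$ is represented by a cycle supported on
$\bigcup D_S \times \oM_{g,m+n}$. Hence $X = \rho^* Y = 0$. \qed

\bigskip

Consider $H_{n+1}$ with one uncolored point $p$ and $n$ colored points. A
monomial $x_{k_1} \cdots x_{k_l}$ defines a map $H_{n+1} \to H_{n+l}$ that
replaces $p$ by $l$ coinciding points of colors $k_1, \dots, k_l$. Taking
linear combinations of pull-backs and of push-forwards, we get operators
$f_i(p)^*$ and $f_i(p)_*$. Let $\varphi_j$ be the map forgetting both $p$
and the $j$th point.

\begin{lemma} \label{Lem:SD}
We have
$$
f_i(p)^* \, Y = \varepsilon \sum_{j \; {\rm of \; color} \; i}
\Delta_{pj} \cdot \varphi_j^* Y .
$$
\end{lemma}

This identity has the shape of the Schwinger--Dyson equation of a field
theory with potential~$f$. For $f=x^r$ it is a relative of the descent
axiom of~\cite{JKV}.

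\paragraph{Proof.}
For a set $S$ of colored points, let $x_S$ be the list of their labels and
$\partial_S$ the product of the corresponding derivatives
$\partial/\partial t_k$. For $u \in V[t]$ put
$$
Y[u] = \sum_S \iota_{S*} \, Y\bigl(\partial_S u(0), x_{S^c}\bigr).
$$
We claim that, for a monomial of weight less than~1, the pull-back of $Y$
equals $Y[x_{k_1} * \dots * x_{k_l}]$. This is clear for $l=1$. For the
inductive step let $u = x_{k_1} * \dots * x_{k_{l-1}}$, write $Y[u]$ with an
extra point $p'$ of color~$k_l$, and restrict to $p'=p$. The terms with
$p' \in S$ vanish, because $\partial u/\partial t_{k_l}$ has negative
weight. The other maps $\iota_S$ are transverse to $\Delta_{pp'}$.
By~(\ref{Eq:collision}) and the Leibniz rule their contributions add up to
$Y[u * x_{k_l}]$.

Since $f_i$ has weight $1-q_i$, we obtain
$f_i(p)^*Y = Y[\varepsilon t_i \cdot 1]$, which is the right-hand side.
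\qed

\bigskip

Given two lists of colors $J$ and $I$, push $X(x_J,x_I)$ forward along the
map that forgets the points of~$I$. Let $\nu_{J,I}(X) \in \C$ be the
degree~0 part of the result. The same number is obtained from~$Y$.

\begin{lemma} \label{Lem:nu}
For any $g$ and $m$ there exist $J$ and $I$ with
$\nu_{J,I}(\Omega) \neq 0$.
\end{lemma}

\paragraph{Proof.}
These numbers are the Taylor coefficients of the degree~0 part of $\Omega$
shifted by~$t$. This part is the topological field theory of the Frobenius
algebra $(V,*,\eta)$, cf.~\cite[Section~1.1]{PPZ}. For generic~$t$ the
algebra is generated by the $x_i$, so it is a quotient of the reduced ring
$\C[x]/(f_i-t_i)$. It is therefore semisimple, and the genus~$g$ value of
the theory on a primitive idempotent is nonzero. It remains to write this
idempotent as a polynomial in the~$x_i$. \qed

\subsection{An algebra of chains of spheres}

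From here to the end of Section~\ref{Ssec:TwoThree} we assume that
$\delta<1$. Put $\fm = (x_1, \dots, x_s)$.

\begin{lemma} \label{Lem:poly}
For $k \geq 2$, a weighted homogeneous polynomial of weight at least $k/2$
lies in $\fm^{k-1} \cdot (f_1, \dots, f_s)$.
\end{lemma}

\paragraph{Proof.}
Its weight exceeds $\delta$, so it equals $\sum g_i f_i$ with $g_i$ of
weight greater than $(k-2)/2$. Every monomial of such a weight contains
more than $k-2$ factors. \qed

\bigskip

For each nonzero multi-index $I \in {\mathbb N}^s$ introduce a {\em letter}
$b_I$ of {\em dimension} $|I|-1$ and of {\em weight}
$\sum q_i I_i - |I| + 1$. It will represent a sphere with two poles
carrying $I_i$ light points of color~$i$. The letters $b_1, \dots, b_s$
with $|I|=1$ are {\em short} and the others are {\em long}. Put
$$
c_i(t) = \frac{\partial}{\partial t_i} \sum_I b_I \frac{t^I}{I!}.
$$
Let $\cB$ be the associative algebra with unit generated by the letters,
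modulo the coefficients of the equations
\begin{equation} \label{Eq:B}
[c_i(t), c_j(t)] = 0, \qquad
f_i(c_1(t), \dots, c_s(t)) = \varepsilon t_i .
\end{equation}
The first one is the commutativity equation of Losev and Manin~\cite{LM}.
The algebra $\cB$ is graded by weight, reversal of words is an
anti-automorphism, and $x_i \mapsto b_i$ defines a homomorphism
$V \to \cB$.

\begin{proposition} \label{Prop:B}
{\rm (a)} As a left (or right) $V$-module, $\cB$ is generated by $1$ and by
elements of negative weight.

{\rm (b)} If $\varepsilon=1$, then as a $V$-bimodule $\cB$ is generated by
elements of weight at most $-\delta$, of which at most one has weight
exactly~$-\delta$.
\end{proposition}

\paragraph{Proof.}
(a) A word is a string of short letters followed by {\em blocks}. Each
block $b_I b^J$ consists of a long letter and a possibly empty product
$b^J$ of short letters. We claim that a block of nonnegative weight is a
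linear combination of words of three kinds: words of smaller dimension;
words of the same dimension with several long letters; and words of the
same dimension with one long letter that begin with a short letter.

Let $k=|I|$ and compute modulo such words. For $|K|=k-1$ we have
$$
\partial^K (c_{j_1} \cdots c_{j_l})(0) \equiv
b_{K+j_1} b_{j_2} \cdots b_{j_l}.
$$
The $c_j$ commute, so we may exchange an index of $I$ with an index
of~$J$. Thus the class of the block depends only on the monomial
$x^{I+J} \in \fm^k$. Extend this dependence linearly. The polynomial
$x^K x^L f_i$ is sent to $\varepsilon \, \partial^K (t_i c^L)(0)$, which
has dimension $k-2$ and so is congruent to zero. If the block has
nonnegative weight, then $x^{I+J}$ has weight at least $k-1 \geq k/2$, and
the claim follows from Lemma~\ref{Lem:poly}.

Rewrite blocks of nonnegative weight repeatedly. Each step lowers the
dimension, or keeps it and raises the number of long letters, or keeps both
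and raises the weight of the prefix before one long letter without changing
the weights of the other such prefixes. There are finitely many words of a
given weight and bounded dimension, so the process stops. At the end all
blocks have negative weight.

(b) We first show that every $\cB$-module $M$, left or right, is free
over~$V$. Let $x_i$ act on $M[[t]]$ by $c_i(t)$. Then the $f_i$ act as the
regular sequence~$t_i$. Hence $\Tor_j^{\C[x]}(M[[t]],V)=0$ for $j>0$, and
$$
\Tor^V_j(M,\C) = \Tor_j^{\C[x]}(M[[t]],\C).
$$
Suppose that this group is nonzero for some $j>0$, and take the largest
such $j \leq s$. The functor $\Tor_j^{\C[x]}(M[[t]], \cdot)$ is then left
exact on modules of finite length supported at the origin. The inclusion of
the socle $\C \subset V$ gives a contradiction. So $\Tor_1^V(M,\C)=0$, and
$M$ is free because $\fm$ is nilpotent in~$V$.

Take the right module $M = \cB/\fm\cB$. By~(a) it has no positive weights,
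and its weight~0 part has dimension at most~1. By freeness, multiplication
by the socle embeds $M/M\fm$ into $M$, raising the weights by~$\delta$.
Finally, lifts of a homogeneous basis of
$M/M\fm = \cB/(\fm\cB+\cB\fm)$ generate the bimodule~$\cB$. \qed

\section{Computations with cycles on a fixed curve}

Let $C$ be a stable curve of genus $g$ with $m$ base points, over an
algebraically closed extension of~$\C$. Let $F_n$ be the fiber of
$H_n \to \oM_{g,m}$ over~$C$. It parametrizes configurations of light
points on~$C$, with chains of spheres inserted at the nodes and at the base
points.

\begin{definition}
The space $Q(C)$ is the direct sum of the groups $\CH_*(F_n)$, over all $n$
and all colorings, modulo renumbering of the points and modulo the cycles
\begin{equation} \label{Eq:Q}
f_i(p)_* \, z \; - \; \varepsilon \sum_{j \; {\rm of \; color} \; i}
\varphi_{j*} (\Delta_{pj} \cdot z), \qquad z \in \CH_*(F_{n+1}).
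\end{equation}
It is graded by {\em weight}: a cycle of dimension $d$ with colors
$i_1, \dots, i_n$ has weight $q_{i_1} + \dots + q_{i_n} - d$.
\end{definition}

\begin{proposition} \label{Prop:Q}
If $\varepsilon=1$, then $Q(C)$ vanishes in weights greater than
$\delta(1-g)$ and has dimension at most~$1$ in weight $\delta(1-g)$. If
$\varepsilon=0$, then $Q(C)$ vanishes in weights greater than $\delta+sg$.
\end{proposition}

Section~\ref{Ssec:Rel} gives generators of $Q(C)$, states three relations,
and deduces the proposition. The relations are established in
Section~\ref{Ssec:ProofRel}.

\subsection{Generators and relations}
\label{Ssec:Rel}

Let $C_v$ be the components of the normalization of $C$ and $g_v$ their
genera. The base points and the preimages of the nodes will be called
{\em half-edges}. Each $C_v$ has at least one.

Let $C_v[n]$ be the space of $n$ light points on the smooth curve $C_v$
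pointed by its half-edges. The map $\beta : C_v[n] \to C_v^n$ is the
iterated blow-up of the loci where several points equal the same half-edge.
Let $L_n$ be the Losev--Manin space of chains of spheres with $n$ light
points~\cite{LM}. It is a smooth projective toric variety of dimension
$n-1$, and its orbit closures are products of smaller spaces $L_k$. The
boundary of $C_v[n]$ has normal crossings. Its components are
$E_{h,S} \simeq C_v[n-|S|] \times L_{|S|}$, where the points of $S$ lie on
a chain at the half-edge~$h$. We have
\begin{equation} \label{Eq:beta}
\beta^* \{ p_j=h \} = \sum_{S \ni j} E_{h,S}, \qquad
\beta^* \{ p_j=p_k \} = \Delta_{jk} + \sum_h \sum_{S \ni j,k} E_{h,S}.
\end{equation}

Let $\alpha$ be a cycle class on $\prod C_v^{n_v}$ with colored
coordinates. Let $w$ assign a word to each node and to each base point. At
a node the word is read from one chosen branch to the other, and at a base
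point it is read away from the component. Inserting the corresponding
chains gives a gluing map
$$
\prod_v C_v[n_v] \times \prod_{b_I \; {\rm in} \; w} L_{|I|}
\longrightarrow F_n .
$$
We denote by $\gen{\alpha}{w} \in Q(C)$ the push-forward of
$\beta^*\alpha \times \prod [L_{|I|}]$.

These classes span $Q(C)$. Indeed, the gluing maps with empty words are
jointly surjective. A cycle $z$ on $\prod C_v[n_v]$ differs from
$\beta^*\beta_* z$ by cycles on the divisors $E_{h,S}$. A cycle on a
product with $L_{|S|}$ is a sum of products with orbit closures. So we
conclude by induction on $\sum n_v$.

Choose a point $o_v \in C_v$ and let
$$
P_v = [{\rm diagonal}] - [o_v \times C_v] - [C_v \times o_v].
$$
This is the projector defining the Chow motive $h^1(C_v)$. Call a class on
$\prod C_v^{n_v}$ {\em primitive} if it is fixed by this projector in every
coordinate. Write $o_{v,i}$ and $y_{v,i}$ for the classes $[o_v]$ and
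$[C_v]$ in a coordinate of color~$i$. Their weights are $q_i$ and
$q_i-1<0$. Every $\alpha$ is a sum of exterior products
\begin{equation} \label{Eq:alpha}
\lambda \times (\mbox{a monomial in the } o_{v,i}, \; y_{v,i})
\end{equation}
with $\lambda$ primitive of pure codimension. A {\em generator} is a class
$\gen{\alpha}{w}$ with $\alpha$ of this form.

Let $j_{v,i}$ be the number of coordinates of $\lambda$ of color $i$
on~$C_v$. We may symmetrize $\lambda$ in each of these groups of
coordinates, so that it lies in the Chow group of the motive
$\bigotimes \Sym^{j_{v,i}} h^1(C_v)$. We use the following known
fact~\cite{Kunnemann,Kimura}: {\em the motive $\Sym^j h^1(C_v)$ is zero for
$j>2g_v$, and it is the $g_v$th power of the Lefschetz motive for
$j=2g_v$.} Thus we may assume that $j_{v,i} \leq 2g_v$. If equality holds
for all $v$ and~$i$, then $\lambda$ is a multiple of a single class~$\tau$,
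of dimension $s \sum g_v$ and of weight
$$
\sum_{v,i} g_v(2q_i-1) = -\delta \sum_v g_v .
$$

Let $\ell$ be the number of coordinates of $\lambda$ plus the number of
factors $y_{v,i}$ in~(\ref{Eq:alpha}). One generator is {\em simpler} than
another if it has larger $\codim \lambda$, or the same $\codim \lambda$ and
smaller~$\ell$. Since $\codim \lambda \leq 2sg$, we can argue by induction
on this order. The sign $\equiv$ will mean equality modulo simpler
generators.

\paragraph{Relation 1.}
The class $\gen{\alpha}{w}$, extended multilinearly in the words, depends
only on their images in~$\cB$.

\paragraph{Relation 2.}
Let $h$ be a half-edge of $C_v$, and let $w'$ be obtained from $w$ by
inserting $b_i$ next to~$h$. Then
$$
\gen{o_{v,i} \, \alpha}{w} \equiv \gen{\alpha}{w'}.
$$

\paragraph{Relation 3.}
For all $v$ and $i$,
$$
\varepsilon \, (j_{v,i} - 2g_v) \gen{\alpha}{w} \equiv 0 .
$$

\paragraph{Proof of Proposition~\ref{Prop:Q}.}
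Fix $\codim \lambda$ and $\ell$, and work modulo simpler generators. By
Relation~2 we can trade short letters at the ends of the words for factors
$o_{v,i}$ on the adjacent components, and conversely. Since
$f_i(b_1, \dots, b_s)=0$ in~$\cB$, a polynomial in
$o_{v,1}, \dots, o_{v,s}$ matters only through its image in~$V$. So we may
assume that its weight is at most~$\delta$, with equality only for the
socle.

Let $\varepsilon=1$. By Relation~3 we may assume that $\lambda=\tau$. Apply
Proposition~\ref{Prop:B}(b) at the nodes and Proposition~\ref{Prop:B}(a) at
the base points, and move the coefficients from $V$ onto the components.
Each node now contributes weight at most $-\delta$, and each base point at
most~0. The total weight is at most
$$
\delta \Bigl( - \sum g_v - \#\{\mbox{nodes}\} + \#\{\mbox{components}\}
\Bigr) = \delta(1-g).
$$
Equality requires that there be no factors $y_{v,i}$, and it determines
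every other factor up to a scalar. In particular it occurs for only one
pair $(\codim \lambda, \ell)$. This proves the first assertion.

Let $\varepsilon=0$. Choose a rooted spanning tree in the dual graph
of~$C$. At the base points and at the nodes outside the tree, use
Proposition~\ref{Prop:B}(a) to leave words of nonpositive weight. Then
proceed from the leaves to the root. At a vertex $v$, move all the
$o_{v,i}$ into the word leading to its parent, apply
Proposition~\ref{Prop:B}(a), and move the coefficient from $V$ onto the
parent. At the end all words have nonpositive weight and only the root
carries factors~$o_{v,i}$. The weight of $\lambda$ is at most
$2g\sum q_i \leq sg$, so the total weight is at most $\delta+sg$. \qed

\subsection{Proof of the three relations}
\label{Ssec:ProofRel}

\paragraph{Proof of Relation 1.}
Consider the forgetful map $L_{l+n} \to L_l$. Let the $l$ remaining points
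have colors $k_1, \dots, k_l$, and let the multi-index $K$ count the colors
of the $n$ forgotten points. The map is a tower of nodal curves, so it is
flat with reduced fibers. All points of $L_l$ are rationally equivalent,
hence so are all the fibers.

Over a chain of $l$ spheres, the components of the fiber correspond to the
distributions of the $n$ points among the spheres. This fiber therefore
represents $\partial^K(c_{k_1} \cdots c_{k_l})(0)$. Changing the order of
the spheres gives the first equation in~(\ref{Eq:B}).

Over the point where the $l$ points coincide, the fiber is the image of
$L_{1+n}$ under the map defined by $x_{k_1} \cdots x_{k_l}$. Take for $z$
in~(\ref{Eq:Q}) a generator with a factor $L_{1+n}$, containing~$p$,
inserted at any place of any word. Then $f_i(p)_*z$ is the same generator
with $\partial^K f_i(c)(0)$ inserted at that place. The divisor
$\Delta_{pj}$ meets $z$ only if $j$ belongs to the same factor $L_{1+n}$.
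For $n \geq 2$ the map $\varphi_j$ sends $\Delta_{pj} \simeq L_n$ to
$L_{n-1}$, so the push-forward is zero. For $n=1$ it contracts the sphere
and leaves the original word. The sum in~(\ref{Eq:Q}) thus inserts
$\varepsilon \, \partial^K t_i(0)$, which gives the second equation. \qed

\paragraph{Proof of Relation 2.}
Setting a coordinate of~(\ref{Eq:alpha}) equal to a half-edge has one of
three effects. On a factor $o_{v,i}$ it gives zero. On a factor $y_{v,i}$
it removes that factor. On $\lambda$ it gives a primitive class of the same
codimension with one coordinate less. So the result is zero, or has the
same $\codim \lambda$ and smaller~$\ell$.

Now add a point $p$ of color $i$ and expand $\gen{[h] \times \alpha}{w}$ by
the first formula in~(\ref{Eq:beta}). The term $S=\{p\}$ is
$\gen{\alpha}{w'}$. In the other terms some coordinates of $\alpha$ are set
equal to~$h$, so these terms are simpler. Finally, $[h]-[o_v]$ is primitive
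of codimension~1, so replacing $[h]$ by $[o_v]$ changes the class by a
simpler generator. \qed

\paragraph{Proof of Relation 3.}
Add on $C_v$ an uncolored point $p$ and a point $p'$ of color~$i$, and
apply~(\ref{Eq:Q}) to
$$
z = \gen{P_v(p,p') \times \alpha}{w}.
$$

We start with the sum over $j$. The map $C_v[n+1] \to C_v[n] \times C_v$ is
birational, so forgetting a point commutes with $\beta^*$, and we can
compute on powers of~$C_v$. The point $j=p'$ contributes
$-2g_v \gen{\alpha}{w}$, since $P_v$ has degree $-2g_v$ on the diagonal. If
$j$ is a coordinate of $\alpha$ on~$C_v$, its contribution is obtained by
applying $P_v$ to that coordinate and renaming it~$p'$. This gives
$\gen{\alpha}{w}$ for a coordinate of~$\lambda$, and zero for $o_{v,i}$
and~$y_{v,i}$. No other point can meet~$p$. So the sum equals
$(j_{v,i}-2g_v)\gen{\alpha}{w}$.

It remains to show that each monomial of $f_i$ contributes only generators
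with larger $\codim \lambda$. Such a monomial replaces $p$ by points
$p_1, \dots, p_l$ and produces the class
$$
\beta^* \bigl( P_v(p_1,p') \times \alpha \bigr) \cdot
\Delta_{p_1p_2} \cdots \Delta_{p_1p_l}.
$$
Express each $\Delta_{p_1p_k}$ by the second formula in~(\ref{Eq:beta}) and
expand.

The term without boundary divisors is $\beta^*(\gamma \times \alpha)$,
where $\gamma$ is a class on $C_v^{l+1}$ fixed by $P_v$ in the
coordinate~$p'$. Decompose $\gamma$ as in~(\ref{Eq:alpha}). Each primitive
factor involves~$p'$. It has positive codimension, because $P_v$ kills the
fundamental class. So $\codim \lambda$ increases.

Every other term contains some $E_{h,S}$ with $p_1 \in S$, and we may set
$p_1=h$ in the factors pulled back by~$\beta$. Then $P_v(p_1,p')$ becomes
$[h]-[o_v]$ in the coordinate~$p'$, and $\{p_1=p_k\}$ becomes $\{p_k=h\}$.
By~(\ref{Eq:beta}) the term is the pull-back of
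$([h]-[o_v]) \times \alpha$ times a polynomial in boundary divisors.

Such a polynomial is a linear combination of closed boundary strata.
Indeed, the normal class of $E_{h,S}$ is minus the sum of the two
$\psi$-classes at the node. On $C_v[n-|S|]$ this $\psi$-class equals
$\sum_{S'} E_{h,S'}$, and on the toric variety $L_{|S|}$ every divisor
class is a combination of boundary divisors. Restricting to a stratum adds
letters to the words and sets some coordinates equal to half-edges. The
primitive factor of each resulting generator thus has codimension
$\codim \lambda + 1$. \qed

\section{Reconstructing the classes}

\subsection{From one curve to the moduli space}

We pass from fibers to families by spreading out cycles, in the manner of
Bloch and Srinivas~\cite{BS}.

\begin{proposition} \label{Prop:complete}
Let $X$ be a complete system of level $\kappa$.

{\rm (a)} If $\varepsilon=0$ and $\kappa < -\delta-sg$, or if
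$\varepsilon=1$ and $\kappa<\delta(g-1)$, then $X=0$.

{\rm (b)} If $\varepsilon=1$ and $\kappa=\delta(g-1)$, then $X$ is a
multiple of~$\Omega$.
\end{proposition}

\paragraph{Proof.} \

\noindent
{\bf 1.} A pairing.

Let $T$ be an irreducible projective variety with a map to $\oM_{g,m}$, and
put $T_n = T \times_{\oM_{g,m}} H_n$. To a cycle on $T_n$ of dimension
$\dim T + d$ with colors $i_1, \dots, i_n$ assign the weight
$\sum q_{i_j} - d$. Let $Z$ be a finite sum of cycles of the same weight,
possibly with different $n$ and different colors. Denote by $Y(Z)$ the
push-forward of $Y \cap Z$ to~$T$. This is a Chow or homology class of
codimension
$$
e = \kappa + \mbox{weight}(Z).
$$
It vanishes unless $e$ is a nonnegative integer.

If $Y(Z)=0$ for all $T$ and $Z$, then $X=0$. Indeed, take a generically
finite surjection $T \to H_n$ and let $Z$ be its graph. Pushing $Y(Z)$ to
$H_n$ gives a nonzero multiple of~$Y$, and Lemma~\ref{Lem:colors} applies.

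\medskip
\noindent
{\bf 2.} The inductive step.

Suppose that the pairing vanishes in codimensions less than~$e$, for
all~$T$. Let $C$ be the curve over the geometric generic point of~$T$. We
claim that, in codimension~$e$, we have $Y(Z)=0$ whenever the geometric
generic fiber of $Z$ is zero in~$Q(C)$.

If the generic fiber of $Z$ is rationally equivalent to zero, then $Z$ is
equivalent to a sum of cycles lying over proper subvarieties of~$T$.
Relative to these subvarieties the number $e$ is smaller, so $Y(Z)=0$. Thus
$Y(Z)$ depends only on the class of the generic fiber. The pairing commutes
with push-forward, so we may also replace $T$ by a generically finite
cover. After doing so, the generic fiber of $Z$ is a combination of
renumbering relations and of cycles~(\ref{Eq:Q}) defined over the function
field of~$T$. Extend each cycle $z$ involved over~$T$. The resulting
relations pair to zero with~$Y$, by equivariance and by
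Lemma~\ref{Lem:SD}. This proves the claim.

\medskip
\noindent
{\bf 3.} Conclusion.

In case~(a), Proposition~\ref{Prop:Q} says that $Q(C)$ vanishes in all
weights with $e \geq 0$. So the pairing vanishes by induction on~$e$.

In case~(b), choose $J,I$ as in Lemma~\ref{Lem:nu} and subtract a multiple
of $\Omega$ so that $\nu_{J,I}(X)=0$. Again $Q(C)$ vanishes for $e>0$, and
only $e=0$ needs attention. Let $z$ be a fiber of the flat map
$F_{|J|+|I|} \to F_{|J|}$. After a generically finite cover of~$T$, it
extends to the pull-back $Z_0$ of $H_{|J|+|I|} \to H_{|J|}$ along a map
$T \to H_{|J|}$. The pairing of $Z_0$ with a system of level $\delta(g-1)$
is $\nu_{J,I} \cdot [T]$. Applying paragraph~2 to $\Omega$ with $e=0$, we
see that $z \neq 0$ in~$Q(C)$. By Proposition~\ref{Prop:Q}, $z$ spans the
part of weight $\delta(1-g)$. Since $Y(Z_0)=0$, paragraph~2 shows that the
pairing with $Y$ vanishes for $e=0$. \qed

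\subsection{Two and three points suffice}
\label{Ssec:TwoThree}

Let $X$ be a system of level $\kappa$, not necessarily complete. Let $\cF$
be the space spanned by $V$ and by formal nested symmetric multilinear
expressions $\{u_1, \dots, u_k\}$, $k \geq 2$, of weight
$\sum |u_j|-k+2$. Extend $X$ to labels in $\cF$ by
$$
X(\{u_1, \dots, u_k\}, \dots) =
{\textstyle \int_{\{1, \dots, k\}}} X(u_1, \dots, u_k, \dots).
$$
For homogeneous $u \in \cF$, regard the point with label $u$ as a new base
point. Then $X_u = X(u, \dots)$ is a system of level $\kappa+|u|$ with
$m+1$ base points. The elements $u$ with $X_u=0$ span a graded ideal
$\cN \subset \cF$.

The next lemma is a WDVV reconstruction argument in the style of
Kontsevich and Manin~\cite{KM}.

\begin{lemma} \label{Lem:WDVV}
Suppose that $\cN$ contains all the expressions $\{u_1, \dots, u_k\}$ of
negative weight with $k \geq 3$ and $u_j \in V$. Then $X$ is complete.
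\end{lemma}

\paragraph{Proof.}
For $u_j \in V$ put
$$
\Phi(u_1, \dots, u_k) = \{u_1, \dots, u_k\} - (u_1, \dots, u_k)
\in \cF/\cN .
$$
We prove that $\Phi=0$ by induction on~$k$, and then on the total weight
$\omega = \sum |u_j|$. The case $k=2$ is Rule~2, so let $k \geq 3$. If
$\omega<k-2$, both terms vanish. They also vanish if some $u_j=1$, since by
Rule~1 we then integrate over $\oM_{0,k+1}$ a class pulled back along
$\oM_{0,k+1} \to \oM_{0,k}$. So assume that $\omega \geq k-2$ and that the
$u_j$ are nonconstant monomials.

Let $R$ be a list of $k-2$ labels. The linear equivalence of boundary
divisors on $\oM_{0,k+2}$ gives, in $\cF/\cN$,
$$
\sum_{R = R' \sqcup R''} \{\{a,b,R'\},c,R''\} =
\sum_{R = R' \sqcup R''} \{a,\{b,c,R'\},R''\}.
$$
The same equation holds for round brackets. Subtract the two equations,
taking $a$ and $c$ nonconstant and the total weight equal to~$\omega$. By
induction only the terms with $R'=\emptyset$ remain:
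$$
\Phi(ab,c,R) = \Phi(a,bc,R).
$$
We can thus move variables from one argument to another, and
$\Phi(u_1, \dots, u_k)$ depends only on the product
$u_1 \cdots u_k \in \fm^k \subset \C[x]$.

For $k=3$ we reduce to $\Phi(x_i,x_j,u)$, which vanishes by Rule~3. For
$k \geq 4$ we have $\omega \geq k/2$. By Lemma~\ref{Lem:poly} it suffices
to consider $\Phi(u_1, \dots, u_{k-1}, f_i)$, and this is zero because
$f_i=0$ in~$V$. \qed

\begin{lemma} \label{Lem:low}
Every system of level less than $-\delta-sg$ is zero.
\end{lemma}

\paragraph{Proof.}
Suppose not. Among all such systems of genus~$g$, with any number of base
points, choose a system $X$ having a nonzero value of the least possible
degree~$d$. Let $X'$ be obtained from $X$ by keeping the values of
degree~$d$ and replacing all the others by zero. Rules~1 and~2 preserve the
degree, while the operation in Rule~3 lowers it. Hence $X'$ is a system
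with $\varepsilon=0$.

Let $u=\{u_1, \dots, u_k\}$ have negative weight, $k \geq 3$. The nonzero
values of $X'_u$ would be values of $X_u$ of degree $d-k+2<d$. So $X'_u=0$
by the choice of~$d$. By Lemma~\ref{Lem:WDVV} the system $X'$ is complete,
and by Proposition~\ref{Prop:complete}(a) it is zero. This is a
contradiction. \qed

\paragraph{Proof of Theorem~\ref{Thm:Witten}, and of Theorem~\ref{Thm:ADE}
for simple~$f$.}
Let $\varepsilon=1$. The levels of nonzero systems of genus $g$ have
bounded denominators, and by Lemma~\ref{Lem:low} they are bounded below. We
may therefore use induction on the level, for all $m$ at once, to show that
a system $X$ of level $\kappa<\delta(g-1)$ vanishes. Indeed, by induction
$X_u=0$ for all $u$ of negative weight. So $X$ is complete by
Lemma~\ref{Lem:WDVV}, and it is zero by
Proposition~\ref{Prop:complete}(a). In the same way a system of level
$\delta(g-1)$ is complete, hence a multiple of $\Omega$ by
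Proposition~\ref{Prop:complete}(b).

Now let $X$ be as in Theorem~\ref{Thm:ADE}. Insert the unit at three extra
points and make them base points. The rules are homogeneous, so the result
splits into systems of levels at most $\delta(g-1)$. It is therefore a
multiple of~$\Omega$. Since $\pi^*$ is injective, the same is true of~$X$.
Theorem~\ref{Thm:Witten} is the case $f=x^r$. \qed

\subsection{Sharpness and consequences}

\paragraph{Proof of Theorem~\ref{Thm:ADE} for nonsimple~$f$.}
Let $\delta \geq 1$ and $g \geq 1$. Let
$\xi : \oM_{0,n+2g} \to \oM_{g,n}$ glue the last $2g$ points in pairs, and
put
$$
X(u_1, \dots, u_n) = \xi_* \, \Omega_{0,n+2g}(u_1, \dots, u_n, 1, \dots, 1).
$$
The space $\oM_{0,n+1+2g}$ maps birationally onto the pull-back of the
universal curve by~$\xi$, which gives Rule~1. The map $\xi$ is transverse
to $D_S$, with preimage~$D_S$, which gives Rules~2 and~3. The degree of $X$
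is $g-\delta+\sum |u_j|$, and $g-\delta \leq \delta(g-1)$.

If $u$ spans the socle, then $X(u)$ is a nonzero multiple of an effective
cycle, so $X \neq 0$. On the other hand, $X$ vanishes on the locus of
curves with a smooth component of genus~$g$, and by Lemma~\ref{Lem:nu}
$\Omega$ does not. So $X$ is not a multiple of~$\Omega$. \qed

\begin{remark}
For every $r \geq 3$, Theorem~\ref{Thm:Witten} becomes false if the degree
bound or any one of the rules is removed.

{\bf a)} For $g \geq 1$ the product of $c_W$ with the Hodge class
$\lambda_1$ satisfies all three rules. It is nonzero by
Lemma~\ref{Lem:nu}.

{\bf b)} For $g \geq 4$ push $c_W(a_1, \dots, a_n, 0) \times 1$ forward
along the gluing map $\oM_{g-3,n+1} \times \oM_{3,1} \to \oM_{g,n}$.
Rules~2 and~3 hold, and the degree is at most~(\ref{Eq:degree}) since
$3(r-2) \geq r$. By Lemma~\ref{Lem:nu} these classes are not all zero and
are not proportional to~$c_W$. So Rule~1 is needed here, although the
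algorithm of~\cite{SZ}, which has all the factorization rules at its
disposal, does not list it.

{\bf c)} For $g \geq 2$ take the sum, over all partitions of the points
with nonzero labels into triples $S$ with labels $1,1,r-2$, of the products
$\prod_S \frac1r \pi_S^* \kappa_1$. Here $\pi_S : \oM_{g,n} \to \oM_{g,3}$
keeps only the points of~$S$. Rule~1 is clear. Rule~3 holds because
$\kappa_1$ has degree~1 on $\oM_{0,4}$, while $\pi_S$ contracts this factor
of $D_{\{1,2,3\}}$ for $S \neq \{1,2,3\}$. The degree $\sum a_j/r$ is less
than~(\ref{Eq:degree}), and $X(0)=1$. So Rule~2 is needed.

{\bf d)} The classes $2^{\sum a_j} c_W(a_1, \dots, a_n)$ satisfy Rules~1
and~2 but not Rule~3.
\end{remark}

\begin{remark}
The constant in Theorem~\ref{Thm:Witten} can be read off from one number.
Let $g \geq 1$ and write $(r-1)N = (r-2)(g-1)+a$ with $0 \leq a \leq r-2$.
The Frobenius algebra in Lemma~\ref{Lem:nu} is $\C[x]/(rx^{r-1}-t_1)$, with
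handle element $(r-1)x^{r-2}$. Hence the push-forward to $\oM_{g,1}$ of
$c_W(a,1,\dots,1)$, with $N$ labels~1, equals $N! \, (r-1)^g/r^N$.
\end{remark}

\begin{remark}
Suppose that equivariant classes $X$ of degree~(\ref{Eq:degree}) are given
in all genera, agree with $c_W$ in genus~0, and satisfy Rule~1 and the
separating factorization rule. By Theorem~\ref{Thm:Witten},
$X = \gamma_g \, c_W$ in genus~$g$. By Lemma~\ref{Lem:nu}, for each type of
degeneration some class $c_W$ has a nonzero restriction to a divisor of
that type. Hence $\gamma_g = \gamma_1^g$. Thus the nonseparating rule is
automatic as soon as $X(0)=r-1$ on $\oM_{1,1}$. Conversely, this rule
forces $\gamma_1=1$, and we recover the uniqueness theorem of~\cite{PPZ},
now also in the Chow ring.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BS} S.~Bloch, V.~Srinivas. Remarks on correspondences and
algebraic cycles. {\em Amer. J. Math.} 105 (1983).

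\bibitem{BRR} G.~Borot, S.~Ragni, P.~Rossi. Reconstruction of
F-cohomological field theories on moduli of compact type. arXiv:2604.07270.

\bibitem{Chiodo} A.~Chiodo. The Witten top Chern class via K-theory.
{\em J. Algebraic Geom.} 15 (2006).

\bibitem{FSZ} C.~Faber, S.~Shadrin, D.~Zvonkine. Tautological relations and
the $r$-spin Witten conjecture. {\em Ann. Sci. \'Ec. Norm. Sup\'er.} 43
(2010).

\bibitem{FFJMR} H.~Fan, A.~Francis, T.~Jarvis, E.~Merrell, Y.~Ruan.
Witten's $D_4$ integrable hierarchies conjecture. {\em Chin. Ann. Math.
Ser.~B} 37 (2016).

\bibitem{FJR} H.~Fan, T.~Jarvis, Y.~Ruan. The Witten equation, mirror
symmetry, and quantum singularity theory. {\em Ann. of Math.} 178 (2013).

\bibitem{Hassett} B.~Hassett. Moduli spaces of weighted pointed stable
curves. {\em Adv. Math.} 173 (2003).

\bibitem{JKV} T.~Jarvis, T.~Kimura, A.~Vaintrob. Gravitational descendants
and the moduli space of higher spin curves. {\em Contemp. Math.} 276
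(2001).

\bibitem{Keel} S.~Keel. Intersection theory of moduli space of stable
$n$-pointed curves of genus zero. {\em Trans. Amer. Math. Soc.} 330 (1992).

\bibitem{Kimura} S.-I.~Kimura. Chow groups are finite dimensional, in some
sense. {\em Math. Ann.} 331 (2005).

\bibitem{KM} M.~Kontsevich, Yu.~Manin. Gromov--Witten classes, quantum
cohomology, and enumerative geometry. {\em Comm. Math. Phys.} 164 (1994).

\bibitem{Kunnemann} K.~K\"unnemann. On the Chow motive of an abelian
scheme. {\em Proc. Sympos. Pure Math.} 55, Part~1 (1994).

\bibitem{LM} A.~Losev, Yu.~Manin. New moduli spaces of pointed curves and
pencils of flat connections. {\em Michigan Math. J.} 48 (2000).

\bibitem{Pan} R.~Pandharipande. Cohomological field theory calculations.
arXiv:1712.02528.

\bibitem{PPZ} R.~Pandharipande, A.~Pixton, D.~Zvonkine. Relations on
$\oM_{g,n}$ via 3-spin structures. {\em J. Amer. Math. Soc.} 28 (2015);
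numbering as in arXiv:1303.1043.

\bibitem{Polishchuk} A.~Polishchuk. Witten's top Chern class on the moduli
space of higher spin curves. In {\em Frobenius manifolds}, Vieweg, 2004.

\bibitem{PV} A.~Polishchuk, A.~Vaintrob. Algebraic construction of Witten's
top Chern class. {\em Contemp. Math.} 276 (2001).

\bibitem{Saito} K.~Saito. Einfach-elliptische Singularit\"aten.
{\em Invent. Math.} 23 (1974).

\bibitem{SZ} S.~Shadrin, D.~Zvonkine. Intersection numbers with Witten's
top Chern class. {\em Geom. Topol.} 12 (2008); arXiv:math/0601075.

\bibitem{Teleman} C.~Teleman. The structure of 2D semi-simple field
theories. {\em Invent. Math.} 188 (2012).

\bibitem{Zhou} Y.~Zhou. Higher-genus wall-crossing in Landau--Ginzburg
theory. arXiv:1706.05109.

\end{thebibliography}

\end{document}
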